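# Twisted Hybrid Lattice Surgery: Non-Clifford Gates from Quadratically Smaller Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Abelian topological codes can supply the surface code with exact phase gates at every level of the Clifford hierarchy. The known constructions, starting with hybrid lattice surgery, reach level $\ell$ with a gauge group of order $2^\ell$, i.e. with $\ell$ qubits on each edge. We reduce the order to $2^{\lceil \ell/2\rceil+1}$. First we use rough merges to turn a surface code patch into a twisted quantum double of the dihedral group of order $2q$. Then we braid two half-flux defects drawn from opposite boundaries, and return to the surface code by rough splits. This applies any chosen power of $\mathrm{diag}(1,e^{2\pi i/q^2})$, exactly and deterministically. In particular, $\sqrt T$ needs only three qubits per edge. On an $L\times L$ patch the protocol takes $O(L)$ rounds, and we prove that its fault distance is proportional to $L$. We also derive a lower bound for all topologically protected protocols built from twisted quantum doubles and their defects. It shows that our group order is optimal up to a factor of two.

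## 1 Introduction

A fault-tolerant quantum computer must act on encoded information without letting local errors grow into logical ones. Transversal gates do this, but they are never universal [1]. In two-dimensional topological Pauli stabilizer codes, such as the surface code, even general constant-depth local circuits give only Clifford gates [2]. The missing gates are usually obtained by magic state distillation [3], at a considerable cost.

An alternative is to pass briefly through a non-Abelian topological code, such as the quantum double $D(G)$ of a non-Abelian group [4–8]. Huang, Warman, Schäfer-Nameki and Chen [9] formulated this as hybrid lattice surgery, in which patches with different groups are merged and split. They obtained the gates

$$T^{1/n}=P_{8n},\qquad P_N=\mathrm{diag}(1,e^{2\pi i/N}), \tag{1.1}$$

from the dihedral group of order $8n$. The gate $P_{2^\ell}$ lies at level $\ell$ of the Clifford hierarchy, and thus costs a group of order $2^\ell$.

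This approach has since developed in several directions. Ref. [10] extends the surgery to smooth boundaries. Ref. [11] realizes $T^{1/n}$ in constant depth, again with a group of order $8n$. Group surface codes [12] also reach level $\ell$ with the dihedral group of order $2^\ell$. Ref. [13] treats qudits of prime dimension, and Ref. [14] obtains multi-controlled $Z$ gates from Clifford stabilizers. The twisted double of $\mathbb Z_2^3$ has been used at level three [7, 15]. To our knowledge, no construction obtains $P_{2^\ell}$, $\ell\geq 3$, from a group of order below $2^\ell$.

The group order is the natural cost to minimize. It is the dimension of the Hilbert space on an edge. It is also the total quantum dimension of the topological order, so it does not depend on the lattice model.

In this work we reduce this cost quadratically, using twisted quantum doubles $D^\omega(G)$ [16, 17]. Let $D_q$ be the dihedral group of order $2q$. We show the following.

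1. **Gates (Sec. 3).** For all integers $q\ge2$ and $k$, the gate $\mathrm{diag}(1,e^{2\pi ik/q^2})$ can be applied to an $L\times L$ surface code patch by passing through $D^\omega(D_q)$. The protocol is exact, deterministic and planar, and takes $O(L)$ rounds of local operations.
2. **Fault distance (Sec. 4).** An undetected logical error requires at least $cL$ faults, including faulty measurements. The constant $c>0$ is independent of $q$, $k$ and $L$.
3. **Lower bound (Sec. 5).** Suppose a protected protocol built from twisted quantum doubles and their defects realizes $P_N$ exactly, possibly with postselection. Then $N$ divides $\Gamma^2$, where $\Gamma$ is the least common multiple of the group orders.

Table 1 lists the resulting group orders.

| Gate | Level | Refs. [9, 11] | This work | Lower bound |
|---|---|---|---|---|
| $T$ | 3 | 8 | 8 | 4 |
| $T^{1/2}$ | 4 | 16 | 8 | 4 |
| $T^{1/8}$ | 6 | 64 | 16 | 8 |
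| $T^{1/128}$ | 10 | 1024 | 64 | 32 |
| $P_{2^\ell}$ | $\ell$ | $2^\ell$ | $2^{\lceil\ell/2\rceil+1}$ | $2^{\lceil\ell/2\rceil}$ |

*Table 1: Order of the gauge group. The number of qubits per edge is its base-2 logarithm.*

**Summary of Protocol.** We sweep an interface across the surface code patch by rough merges, which leaves the logical qubit in a $D^\omega(D_q)$ patch. This code is a twisted $\mathbb Z_q$ gauge theory in which charge conjugation is gauged by the original qubits. We pull one flux out of the right boundary. We pull a second flux out of the left boundary and take it around the first. Both are then returned, and rough splits restore the surface code.

The two boundaries agree on the sign of a flux in the logical state $|0\rangle$ and disagree in $|1\rangle$. The braiding phase therefore has opposite signs in the two states, which gives a logical $Z$ rotation. The twist makes this phase of size $1/q^2$ rather than $1/q$. Using half-integer fluxes reduces it by a further factor of four.

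Several ingredients are known. Ref. [8] uses a surface code to control charge conjugation, and Ref. [18] turns this into the exact gate $P_3$ by phase kickback. Ref. [5] braids anyons in non-Abelian islands of a surface code. The spins of order $q^2$ in twisted $\mathbb Z_q$ gauge theory are well known [19, 20], and the gauged theories are closely related to metaplectic anyons [21]. Our half fluxes are twist defects in the sense of Ref. [22]. What is new is a protected way to transfer the full phase $e^{2\pi i/q^2}$ to a surface code qubit.

**Continuum TQFT Perspective.** In topological quantum field theory (TQFT), a protocol is a network of regions, interfaces, lines and points in spacetime. We show that the logical operator of any protected network is defined, up to a scalar, over a cyclotomic field fixed by the interfaces. For anyon spins alone, such a bound is known [23]. Ref. [18] uses a Galois argument to exclude $T$ for one gate set derived from $D(S_3)$. Our bound covers all groups, twists and defects.

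**Plan.** Sec. 2 defines the twisted code patch and its rough merge and split. Sec. 3 constructs the gate, and Sec. 4 bounds its fault distance. These sections use only the lattice model. Sec. 5 derives the lower bound, and Sec. 6 discusses limitations. Appendix A identifies the lattice model with $D^\omega(D_q)$.

## 2 Lattice Surgery with Twisted Quantum Doubles

Fix $q\ge2$ and write

$$D_q=\langle r,s\mid r^q=s^2=\mathrm{id},\ srs=r^{-1}\rangle,\qquad \zeta^x=e^{2\pi ix/q^2}\quad(x\in\mathbb R).$$

### 2.1 $D^\omega(D_q)$ as a Code Patch

Take the square lattice with vertices $(x,y)$, $0\le x,y\le L$, where $L$ is a large multiple of 8. Edges point right or up. The left and right sides are rough, and the top and bottom are smooth. A vertex or edge is *inner* if it is not contained in one of the four sides.

Each edge carries a qubit $b_e\in\{0,1\}$, except that $b_e=0$ along the rough sides. We write $\sigma_e=(-1)^{b_e}$. Each inner edge also carries a $q$-dimensional qudit, with basis labels

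$$a_e\in c_e+\{0,1,\dots,q-1\},\qquad c_e\in\{0,\tfrac12\}.$$

On the other edges $a_e=0$. The offsets $c_e$ are classical bookkeeping and vanish until Sec. 3. For $c_e=0$, the edge holds the group element $r^{a_e}s^{b_e}$.

**Cochains.** A 0-cochain is a real function supported on inner vertices, and a 1-cochain is one supported on inner edges. We write $\delta_v,\delta_e,\delta_p$ for indicator functions. Number the bottom, right, left and top edges of a plaquette $p$ by $1,2,3,4$. For a given $b$, and an edge $e$ from $v$ to $v'$, define

$$(d\lambda)_e=\sigma_e\lambda_{v'}-\lambda_v,\qquad (du)_p=u_1+\sigma_1u_2-u_3-\sigma_3u_4, \tag{2.1}$$

$$\langle u,w\rangle=\sum_p\,(u_1\sigma_1w_2-u_3\sigma_3w_4). \tag{2.2}$$

We call $b$ *flat* on $p$ if $\sigma_1\sigma_2=\sigma_3\sigma_4$. In that case $(dd\lambda)_p=0$.

For an inner vertex $v$, let $p_+$ and $p_-$ be the plaquettes to its northeast and southwest. Let $\tau_v$ be the sign $\sigma_1\sigma_2$ of $p_-$. If $b$ is flat on $p_-$, then

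$$\langle d\delta_v,u\rangle=-(du)_{p_+},\qquad \langle u,d\delta_v\rangle=\tau_v\,(du)_{p_-}. \tag{2.3}$$

To check this, note that $d\delta_v$ equals $-1$ on the two edges leaving $v$ and $\sigma_e$ on the two entering it. For the first identity, number the edges as in $p_+$. That plaquette contributes $-\sigma_1u_2+\sigma_3u_4$, and the plaquettes northwest and southeast of $v$ contribute $u_3$ and $-u_1$. For the second, number the edges as in $p_-$. That plaquette contributes $\tau_v(u_1-u_3)$, and the same two neighbors contribute $-\sigma_4u_4$ and $\sigma_2u_2$.

It follows that for flat $b$

$$\langle d\lambda,d\lambda'\rangle=0. \tag{2.4}$$

**Shift Operators.** We extend the ket notation to all $a_e\in c_e+\mathbb Z$ by

$$|a+qt,b\rangle=\zeta^{-q\langle a,t\rangle}|a,b\rangle\qquad\text{for integer 1-cochains }t, \tag{2.5}$$

in the spirit of Villain lattice Chern–Simons theory [24]. This is consistent because $\zeta^{q^2}=1$, and it does not enlarge the Hilbert space. For a 1-cochain $u$ with values in $\frac12\mathbb Z$, define

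$$W(u)|a,b\rangle=\zeta^{\langle u,a\rangle}|a+u,b\rangle. \tag{2.6}$$

This respects Eq. (2.5), since $\langle u,a+qt\rangle-q\langle a+u,t\rangle=\langle u,a\rangle-q\langle a,t\rangle$.

The operator $W(u)$ is unitary, is diagonal in $b$, and acts only on plaquettes that contain an edge in the support of $u$. It changes the offsets to $c+u$ modulo 1. We allow $u$ to depend on $b$, provided that $u$ modulo 1 does not. From Eq. (2.6),

$$W(u)W(w)=\zeta^{\langle u,w\rangle}\,W(u+w). \tag{2.7}$$

**Plaquette and Vertex Operators.** The reflection $A^s_v$ flips $b_e$ on all edges at $v$ and sends $a_e\to-a_e$ on the edges leaving $v$. Each term of Eq. (2.2) is invariant when $b$, $u$ and $w$ are transformed in this way, so $A_v^s$ respects Eq. (2.5). It reverses $(da)_p$ if $v$ is the southwest corner of $p$, and otherwise preserves it.

The plaquette check $B_p$ projects onto the configurations with

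$$b\text{ flat on }p,\qquad (da)_p\equiv F_p\pmod q, \tag{2.8}$$

for an allowed real value $F_p$. On an ordinary plaquette only $F_p=0$ is allowed. In Sec. 3.2 a few plaquettes have other allowed values. These are distinct modulo $q$, so $F_p$ is a diagonal operator on the range of $B_p$. They transform like $(da)_p$ under the reflections.

At an inner vertex, on the range of the four adjacent $B_p$, define the rotation

$$A^r_v=\zeta^{F_{p_+}+\tau_vF_{p_-}}\;W(d\delta_v). \tag{2.9}$$

Both $A_v^r$ and $A_v^s$ preserve all plaquette checks. Rotations at different vertices commute by Eqs. (2.4) and (2.7). Conjugation by $A^s_{v'}$ reverses both $d\delta_v$ and the exponent in Eq. (2.9) if $v'=v$, and preserves both otherwise. Finally, Eqs. (2.3), (2.5) and (2.6) give

$$W(q\,d\delta_v)|a,b\rangle=\zeta^{-q[(da)_{p_+}+\tau_v(da)_{p_-}]}|a,b\rangle .$$

Since $da-F$ is a multiple of $q$, we obtain

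$$(A_v^r)^q=(A_v^s)^2=1,\qquad A_v^sA_v^rA_v^s=(A_v^r)^{-1}. \tag{2.10}$$

Thus the inner vertices carry mutually commuting representations of $D_q$.

### 2.2 Hybrid Code Patch

Let $V$ be the set of inner vertices with $x\le j$. The hybrid patch has the following checks:

- $B_p$ on every plaquette;
- $a_e=0$ on every inner edge with no endpoint in $V$;
- for $v\in V$, the projector onto $A^r_v=A^s_v=1$ within the range of the four adjacent $B_p$;
- $A^s_v=1$ at every other vertex that is not on a rough side.

By Sec. 2.1 these are commuting local projectors. We denote their product by $\Pi$.

For $j=0$ all qudits are in $|0\rangle$, and we have the standard surface code. For $j=L-1$ we have a $D^\omega(D_q)$ patch with boundary subgroup $\langle s\rangle$ at the top and bottom. In between, the two codes meet at an interface of the type used in Ref. [9], which identifies $s$ with the generator of $\mathbb Z_2$.

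For flat $b$, let $(-1)^z$ be the product of $\sigma_e$ along any path from the left side to the right side. Up to normalization, the logical states are

$$|z\rangle_V=\sum_{\substack{b\text{ flat}\\ \text{with given }z}}\ \sum_{\lambda\in\{0,\dots,q-1\}^V}|d\lambda,b\rangle,\qquad z=0,1. \tag{2.11}$$

By Eqs. (2.4) and (2.5), each ket depends only on $\lambda$ modulo $q$. The vertex operators permute the terms without phases, so all checks hold.

There are no other code states. Two flat configurations $b$ with the same $z$ are related by reflections, as in the surface code. For fixed $b$, the difference of two allowed $a$ is closed modulo $q$ and vanishes on edges that do not touch $V$. The square is simply connected and the complement of $V$ is connected. Hence this difference is $d\lambda$ modulo $q$, with $\lambda$ supported in $V$. Each value of $z$ is therefore a single orbit of basis states, and an orbit supports at most one invariant vector.

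The logical operator $\bar Z$ is the product of $\sigma_e$ along any row. Let $\bar X$ and $\bar X'$ be the products of $A^s_v$ over the left side and over the right side. Each exchanges $|0\rangle_V$ and $|1\rangle_V$, and commutes with $W(d\lambda)$ for every fixed $\lambda$.

### 2.3 Rough Merge and Split

A rough merge advances the interface by one column. Let $v$ be an inner vertex in column $j+1$, and let $e$ be the edge leaving it to the right, so that $a_e=0$. We measure $A^r_v$. The outcome $e^{2\pi i\mu/q}$ applies $q^{-1}\sum_te^{-2\pi i\mu t/q}W(d\delta_v)^t$.

The term $t$ has $a_e\equiv-t$, so the single-qudit gate $e^{-2\pi i\mu a_e/q}$ removes the phases. For every outcome, the normalized result is

$$U_v=\frac1{\sqrt q}\sum_{t=0}^{q-1}W(d\delta_v)^t,\qquad U_v|z\rangle_V=|z\rangle_{V\cup\{v\}}. \tag{2.12}$$

The rough split reverses this: we measure $a_e$ and apply $(A^r_v)^{a_e}$.

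The $q$ terms of $U_v$ have different values of $a_e$, so $U_v$ is an isometry on the subspace $a_e=0$. It therefore extends to a local unitary that is diagonal in $b$. We use this unitary form in Sec. 4. In either form, a whole column takes constant depth.

## 3 Non-Clifford Operations from $D^\omega(D_q)$

From now on $V$ contains all inner vertices, and we drop the subscript on $|z\rangle$.

### 3.1 Signs Defined by the Two Boundaries

For flat $b$, let $h_v$ be the product of $\sigma_e$ along a path from the left side to $v$. Let $h'_v$ be the same product from the right side. Throughout, unprimed objects belong to the left and primed objects to the right. We have

$$h'=(-1)^z\,h. \tag{3.1}$$

We evaluate $h$ on an edge at its initial vertex, and on a plaquette at its southwest corner. Let $d_0$ and $\langle\cdot,\cdot\rangle_0$ denote Eqs. (2.1) and (2.2) with $b=0$. Since $\sigma_e=h_vh_{v'}$,

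$$d(h\gamma)=h\,d_0\gamma,\qquad \langle h\gamma_1,h\gamma_2\rangle=\langle\gamma_1,\gamma_2\rangle_0, \tag{3.2}$$

and likewise for $h'$. The first identity holds for both 0-cochains and 1-cochains.

Let $f\in\frac12\mathbb Z$, and let $\chi$ be an integer 0-cochain. Then $\lambda=f(h-1)\chi$ is integer valued, so $W(d\lambda)$ fixes each fixed-$b$ component of Eq. (2.11). Using Eqs. (2.4) and (2.7),

$$W(f\,h\,d_0\chi)|z\rangle=W(f\,d\chi)|z\rangle=\prod_vW(f\chi_v\,d\delta_v)\,|z\rangle. \tag{3.3}$$

The same holds with $h'$. The left side involves the non-local sign $h$, while the right side is a product of local gates. This identity is the reason that half-integer fluxes can be used.

### 3.2 Half-Flux Defects

Suppose first that $q\nmid k$, and set

$$f=\frac k2,\qquad f'=\frac12.$$

Then $f\not\equiv-f$ and $f'\not\equiv-f'$ modulo $q$. Choose a plaquette $p_0$ touching the left side and a plaquette $p_0'$ touching the right side. We call them *anchors*.

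A path of plaquettes from $p_0$ to $p$ defines an integer 1-cochain $\gamma$. It is the signed sum of the crossed edges, with signs such that $d_0\gamma=\delta_p-\delta_{p_0}$. Similarly, $\gamma'$ runs from $p_0'$ to $p'$. Define

$$|z;\gamma,\gamma'\rangle=W(u+u')|z\rangle,\qquad u=f\,h\,\gamma,\qquad u'=f'h'\gamma'. \tag{3.4}$$

When $p\ne p_0$ we call $p$ a *defect*, and the allowed values in Eq. (2.8) become

$$F_p=\pm f,\qquad F_{p_0}=-f\,h_{p_0}. \tag{3.5}$$

The same rule applies on the right. These checks are local, because the anchor touches the side from which its sign is defined.

The states (3.4) satisfy all checks. Their flux is $F=d(u+u')$, which is allowed by Eq. (3.2). The operator $W(u+u')$ commutes with the reflections away from the rough sides, since $A^s_v$ reverses $h$ and $h'$ only at $v$. By Eqs. (2.3) and (2.7), commuting $W(d\delta_v)$ through $W(u+u')$ gives $\zeta^{-F_{p_+}-\tau_vF_{p_-}}$. This cancels the prefactor in Eq. (2.9).

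**Moving a Defect.** To extend $\gamma$ from $p$ across an edge $e$ to $\tilde p$, we must apply $W(\pm fh_e\delta_e)$, where the overall sign is fixed by the direction of motion. On the states (3.4), $h_e$ can be read locally. If $p$ is the anchor, it is a product of signs $\sigma$ on $p$. Otherwise it follows from $F_p=fh_p$ and those signs.

Let $\Theta_\eta$ project onto the configurations that satisfy $B_p$ and $B_{\tilde p}$ and for which this reading is $\eta$. Consider

$$\sum_{\eta=\pm1}W(\pm f\eta\,\delta_e)\,\Theta_\eta . \tag{3.6}$$

For fixed $b$, the two terms produce values of $(da)_{\tilde p}$ that differ by $2f\not\equiv0$ modulo $q$. Their ranges are therefore orthogonal, and Eq. (3.6) extends to a local unitary that is diagonal in $b$. We call this unitary a *hop*. The right defect is moved in the same way.

By Eqs. (2.7) and (3.2), the hops along $\gamma$ act as $W(u)$ times a phase that is independent of $b$, and hence of $z$.

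### 3.3 The Logical Gate

Let $p_*$ be the plaquette with southwest corner $(L/2,L/2)$, and let $p_0'$ be the rightmost plaquette in its row. Let $\chi$ be the indicator function of the vertices with

$$1\le x\le 3L/4,\qquad L/4\le y\le 3L/4 .$$

The plaquettes around this rectangle form a closed path with cochain $d_0\chi$. We choose $p_0$ on the part of this path that touches the left side. The protocol is as follows.

1. Sweep the interface from left to right by rough merges.
2. Move the right defect straight from $p_0'$ to $p_*$.
3. Move the left defect from $p_0$ around the rectangle and back to $p_0$, so that $\gamma=d_0\chi$.
4. Undo the hops of step 2.
5. Apply $W(-f\,d\delta_v)$ at every vertex of the rectangle, one column at a time.
6. Sweep the interface back by rough splits.

Steps 1 and 6 preserve the logical state by Eq. (2.12). Up to a global phase, steps 2–4 apply

$$W(u')^{-1}W(u)W(u')=\zeta^{\langle u,u'\rangle-\langle u',u\rangle}\,W(u), \tag{3.7}$$

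where $u=fh\,d_0\chi$ and $d_0\gamma'=\delta_{p_*}-\delta_{p_0'}$. The function $\chi$ equals 1 at all corners of $p_*$ and 0 at all corners of $p_0'$. Equation (2.3) with $b=0$ then gives

$$\langle d_0\chi,\gamma'\rangle_0=-1,\qquad\langle\gamma',d_0\chi\rangle_0=+1 .$$

With Eqs. (3.1) and (3.2), the exponent in Eq. (3.7) is

$$\langle u,u'\rangle-\langle u',u\rangle=-2ff'(-1)^z=-\frac k2(-1)^z. \tag{3.8}$$

By Eq. (3.3), step 5 cancels the remaining $W(u)$ and resets all offsets to zero. The states $|0\rangle$ and $|1\rangle$ have acquired the phases $\zeta^{-k/2}$ and $\zeta^{k/2}$. Up to a global phase, the logical gate is

$$\boxed{\,U=\mathrm{diag}\big(1,\;e^{2\pi ik/q^2}\big)\,} \tag{3.9}$$

If $q\mid k$, we run the protocol twice, with $k-1$ and with $1$. Each step takes $O(L)$ rounds, and no outcome is postselected.

### 3.4 $T^{1/n}$ Gates and Magic States

To obtain $P_N$ for $N\geq2$, let $q(N)$ be the least positive integer with $N\mid q(N)^2$. We take $q=q(N)$ and $k=q^2/N$. Acting on $|+\rangle$ gives the corresponding magic state.

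For $T^{1/n}$, the integer $q(8n)$ divides $4n$, so our group is never larger than that of Ref. [9]. For $N=2^\ell$,

$$|D_q|=2^{\lceil\ell/2\rceil+1}, \tag{3.10}$$

and each edge carries $\lceil\ell/2\rceil+1$ qubits.

For example, $q=4$ gives $\sqrt T$ for $k=1$ and $T$ for $k=2$, on the same patch with three qubits per edge. The case $q=3$ gives $P_9$ from a twisted double of $S_3$.

## 4 Error Detection and Fault Tolerance

A *round* consists of at most one hop or one column of gates, followed by a measurement of all current checks. We insert $L$ rounds without gates before step 2 and after step 4.

A *fault* is an arbitrary operator on the support of one gate, one idle edge or one check measurement. A faulty measurement may also report any outcome. As usual, the input is a code state and the last round is free of faults.

### 4.1 Local Errors in the Presence of Defects

Fix a time during steps 2–4, and abbreviate the states (3.4) as $|\psi_z\rangle$. We show that for large $L$, every operator $E$ supported in a square box of side $L/8$ satisfies

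$$\Pi\,E\,|\psi_z\rangle=c_E\,|\psi_z\rangle,\qquad c_E\text{ independent of }z. \tag{4.1}$$

**Sectors.** For a configuration obeying all plaquette checks, write $F_p=\epsilon fh_p$ and $F_{p'}=\epsilon'f'h'_{p'}$ at the defects, with $\epsilon,\epsilon'=\pm1$. For an absent defect we set the sign to $+1$. By Eq. (3.2) and Stokes' theorem, $\sum_ph_p(da)_p=0$. Hence

$$(\epsilon-1)f+(-1)^z(\epsilon'-1)f'\equiv0\pmod q .$$

Neither $2f$ nor $2f'$ vanishes modulo $q$, so $\epsilon=\epsilon'$. In particular, $\epsilon'=1$ unless both defects are present.

The vertex operators preserve $(z,\epsilon')$. By the orbit argument of Sec. 2.2, each value of this pair supports at most one state in the range of $\Pi$. For $(z,+1)$, that state is $|\psi_z\rangle$.

**No Change of Sector.** The value of $z$ can be read along a row that misses the box. When both defects are present, the right one is at $p_*$. There are then $L/4$ concentric square contours that enclose $p_*$ and no other flux, and at least one of them misses the box.

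The oriented sum of $h'a$ along such a contour is $\epsilon'f'$ modulo $q$. The sign $h'$ on the contour can be computed along paths that also miss the box. So $E$ changes neither $z$ nor $\epsilon'$, and $\Pi E|\psi_z\rangle$ is proportional to $|\psi_z\rangle$.

**Independence of $z$.** It remains to compare $\langle\psi_z|E|\psi_z\rangle$ for $z=0,1$. The left side and the left defect always stay at distance at least $L/4-1$ from the right side and the right defect. The box is therefore far from one of these two pairs. Suppose it is far from the right side and the right defect.

Choose a path $\tilde\gamma'$ with the same endpoints as $\gamma'$ that stays more than three lattice spacings from the box. Then $\gamma'-\tilde\gamma'=d_0\tilde\chi$ for an integer 0-cochain $\tilde\chi$. By Eqs. (2.7) and (3.1)–(3.3),

$$|\psi_z\rangle=e^{i\theta_z}\,W(f'h'\tilde\gamma')\;W(u)\;W(f'd\tilde\chi)\,|z\rangle, \tag{4.2}$$

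where the phase depends only on $z$.

We may compute $h'$ alongside $\tilde\gamma'$. The first operator in Eq. (4.2) is then a unitary supported away from the box, and drops out of the expectation value. The operator $\bar X'$ commutes with $E$, since their supports are disjoint. It commutes with $W(u)$, since $h$ is defined from the left, and with $W(f'd\tilde\chi)$. It also exchanges $|0\rangle$ and $|1\rangle$. The two expectation values are therefore equal.

If the box is instead far from the left side and the left defect, we deform $\gamma$ and use $\bar X$. This proves Eq. (4.1).

### 4.2 Fault Distance of the Protocol

We use the factorization argument of Ref. [25]. Suppose no check overlaps both $E_1$ and $E_2$. Then

$$\Pi E_1E_2\Pi=\Pi E_1\,\Pi\,E_2\Pi. \tag{4.3}$$

Indeed, each check in the middle projector commutes with $E_1$ or with $E_2$, and can be absorbed into an outer projector.

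Consider a run with $\nu$ faults in which no violated check is reported. Every correct check measurement then acts as its projector. Cut the run into blocks after each round that has no fault. Each block has at most $\nu+1$ rounds and ends with the full projector $\Pi$. We show by induction that the state after each block is proportional to the ideal one.

Let $|\psi\rangle$ be the ideal input of a block, and let $U_{\rm bl}$ be the product of its ideal gates. A check that is not near any gate or fault of the block does not change during it. It commutes with everything in the block and fixes $|\psi\rangle$, so it can be dropped. The output is thus

$$\Pi\,E\,U_{\rm bl}|\psi\rangle, \tag{4.4}$$

where $E$ is a product of faults, checks, gates and inverse gates. It is supported within a constant distance of the gates and faults of the block. Take $\nu<cL$ for a sufficiently small constant $c$. Because of the idle rounds, no block contains both a hop and a column of gates. There are two cases.

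**Blocks with Hops.** Here $E$ acts on $O(\nu+1)$ edges. Group these into clusters, joining two edges if some check overlaps both. Each cluster has diameter $O(\nu+1)$, and so fits in a box of side $L/8$. Expand $E$ as a sum of products over clusters. Equations (4.3) and (4.1) show that Eq. (4.4) is proportional to $U_{\rm bl}|\psi\rangle$.

**Blocks without Hops.** Here no defects are present, and the range of $\Pi$ is two-dimensional. By Eq. (3.3) it is spanned by $W(f\,d\hat\chi)|z\rangle_V$, where $\hat\chi$ is the part of the rectangle still to be treated in step 5, or zero. Both $\bar X$ and $\bar X'$ exchange these two states.

The support of $E$ meets $O(\nu+1)$ columns, so it misses a vertical band wider than any check. Expand $E$ as a sum of products $E_1E_2$ across this band. The left factor commutes with $\bar X'$, and the right factor commutes with $\bar X$. By Eq. (4.3), $\Pi E\Pi$ commutes with the logical $X$.

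Some row is untouched by faults. The operator $\bar Z$ on this row commutes with all checks. It also commutes with all gates, because they are diagonal in $b$. So $\Pi E\Pi$ commutes with the logical $Z$ as well, and is a scalar.

This completes the induction. All constants above depend only on the lattice geometry. We conclude:

*There is a constant $c>0$, independent of $q$, $k$ and $L$, such that any run with fewer than $cL$ faults either reports a violated check or applies exactly the gate (3.9).*

## 5 TQFT Description and a Lower Bound

We now ask how small the groups can be in any protocol of this kind. We allow all topological defects of twisted quantum doubles, so that lattice surgery, code switching, SPT stacking, folding and braiding are all included.

### 5.1 Protocols as Networks of Defects

For fixed measurement outcomes, a *topological protocol* is a three-dimensional spacetime divided into finitely many regions, interfaces, lines and points. These carry the data of Dijkgraaf–Witten theory with defects [16, 26–28]. All group cochains are normalized.

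- A **region** carries a finite group $G$ and a 3-cocycle $\omega$. The vacuum has the trivial group.

- An **interface** between $(G,\omega)$ and $(G',\omega')$ carries a subgroup $K\subseteq G\times G'$ and a 2-cochain $\varphi$ with $\delta\varphi=\Omega|_K$. Here $\Omega=\omega/\omega'$, or $\Omega=\omega\omega'$ if the gluing reverses orientation. We insert transparent interfaces, with $K$ the diagonal subgroup, so that every line and every region touches an interface.

- At a **line** where interfaces $K_1,\dots,K_J$ meet, the fields on a small linking circle form a set $Y=G_1\times\dots\times G_J$, with one parallel transport for each region. The group $K_1\times\dots\times K_J$ acts on $Y$ by gauge transformations. The line carries finite-dimensional spaces $\mathcal V_y$ and maps $\rho(\mathbf k,y):\mathcal V_y\to\mathcal V_{\mathbf ky}$, with $\rho(\mathrm{id},y)=1$ and

$$\rho(\mathbf k,\mathbf k'y)\,\rho(\mathbf k',y)=\kappa(\mathbf k,\mathbf k';y)\,\rho(\mathbf k\mathbf k',y). \tag{5.1}$$

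- A **point** carries a gauge-invariant tensor on its linking sphere. Gauge invariance is a homogeneous linear system whose coefficients are products of values of $\omega^{\pm1}$, $\varphi^{\pm1}$ and matrix elements of $\rho^{\pm1}$.

The multiplier $\kappa$ in Eq. (5.1) contains one factor $\varphi_i(k_i,k_i')^{\pm1}$ for each interface. It also contains values of $\omega_i^{\pm1}$, which depend on $y_i$ and on the gauge transformations at the two ends of region $i$. If $\mathbf k$ fixes $y$, the transformation at one end determines the other by conjugation with $y_i$. On the stabilizer of $y$, we can therefore write

$$\kappa(\mathbf k,\mathbf k';y)=\prod_{i=1}^J\kappa_i(k_i,k_i'), \tag{5.2}$$

where $\kappa_i$ is a product of values of $\varphi_i^{\pm1}$ and of the cocycle $\omega_i^{\pm1}$ of an adjacent region.

The input and output are standard surface code patches. A logical matrix element is a finite sum, over flat gauge fields, of products of the above data. Its normalization does not depend on the logical basis states.

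We call the protocol *protected* if replacing the point tensors by any other gauge-invariant tensors changes the logical operator only by a scalar, possibly zero. Such a replacement represents a bounded number of local faults that violate no check. Protection is thus the continuum form of the requirement that the fault distance grow with the system size. It excludes the injection of an arbitrary state at a point.

The protocol of Sec. 3 has this form. Inside a region with $\chi=1$, the operator $W(f\,d\chi)$ sends $a\to a-2fb$. This is the automorphism $s\mapsto r^{-2f}s$, dressed by local phases. The paths $\gamma,\gamma'$ sweep out the corresponding invertible interfaces, and the defects are the lines on which these end.

### 5.2 The Field of Definition

For an interface $I$, let $o_I$ be the order of the class of $\Omega$ in $H^3(G\times G',U(1))$. It is the least common multiple of the orders of $[\omega]$ and $[\omega']$. Set

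$$M=\operatorname{lcm}_I\big(o_I\,|K_I|\big),\qquad \mathbb F=\mathbb Q(e^{2\pi i/M}). \tag{5.3}$$

The integer $M$ is even, because a smooth boundary of the surface code has $|K|=2$. We write $\mu_j$ for the group of $j$-th roots of unity, and use two standard results.

- If a class in $H^j(G,U(1))$, $j\geq1$, restricts to zero on a subgroup $H$, then its order divides $[G:H]$ [29, Sec. III.9].
- Every complex representation of a finite group of exponent dividing $M$ can be written with matrices over $\mathbb F$. This is Brauer's theorem [30, Sec. 12.3].

Multiplying $\omega$ or $\varphi$ by a coboundary does not change the state sum, provided that the resulting boundary terms are absorbed into the adjacent defects. It also preserves protection. The regions and defects that meet the input and output have trivial data, and we leave them as they are. We now treat each dimension in turn.

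**Regions.** If $[\omega]$ has order $o$, then $\omega^o=\delta\beta$ for some cochain $\beta$. Dividing $\omega$ by the coboundary of an $o$-th root of $\beta$ makes it take values in $\mu_o$. After this change, $\Omega^{o_I}=1$ at every interface.

**Interfaces.** Now $\varphi^{o_I}$ is a 2-cocycle on $K$. Its class restricts to zero on each cyclic subgroup $C$, since $H^2(C,U(1))=0$. Its order therefore divides

$$\gcd_C\,[K:C]=|K|/e_K,$$

where $e_K$ is the exponent of $K$. Rescaling as before, we can make $\varphi$ take values in $\mu_{o_I|K|/e_K}$.

**Lines.** Fix $y\in Y$, let $\mathbf k$ be in its stabilizer, and write $\rho(\mathbf k)=\rho(\mathbf k,y)$. Since $\mathbf k^M=\mathrm{id}$, Eqs. (5.1) and (5.2) give

$$\rho(\mathbf k)^M=\prod_{i=1}^J\ \prod_{t=0}^{M-1}\kappa_i(k_i,k_i^t)=\prod_{i=1}^J\Bigg[\prod_{t=0}^{e_{K_i}-1}\kappa_i(k_i,k_i^t)\Bigg]^{M/e_{K_i}}=1. \tag{5.4}$$

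The last equality holds because $\kappa_i$ takes values in $\mu_{o_i|K_i|/e_{K_i}}$, and $o_i|K_i|$ divides $M$.

The matrices $\xi\rho(\mathbf k)$ with $\xi\in\mu_M$ thus form a finite group of exponent dividing $M$. By Brauer's theorem, $\mathcal V_y$ has a basis in which they all have entries in $\mathbb F$. We transport this basis to each other point of the orbit of $y$ by one chosen map $\rho$. Equation (5.1) then shows that all maps $\rho$ on the orbit have entries in $\mathbb F$. We do this for every orbit.

**Points.** The gauge invariance equations now have coefficients in $\mathbb F$, so each solution space has a basis over $\mathbb F$. The logical operator $U$ is multilinear in the point tensors. If $U\neq0$, some choice of basis tensors gives a nonzero operator $U_0$, whose entries lie in $\mathbb F$ up to the common normalization. Protection implies $U_0\propto U$.

Hence all ratios of matrix elements of $U$ lie in $\mathbb F$. Since $M$ is even, the roots of unity in $\mathbb F$ are exactly $\mu_M$. We conclude:

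*If a protected topological protocol applies $P_N$, or prepares $|0\rangle+e^{2\pi i/N}|1\rangle$, with nonzero amplitude, then $N$ divides $M$.*

### 5.3 Bounds on the Group Order

Let $\Gamma$ be the least common multiple of the orders of all region groups. The class of $\Omega$ restricts to zero on $K$, so $o_I$ divides $[G\times G':K]$. Therefore $o_I|K|$ divides $|G||G'|$, and

$$\boxed{\,N\mid\Gamma^2\,} \tag{5.5}$$

Equivalently, $q(N)$ divides $\Gamma$. Our protocol has $\Gamma=2q(N)$, so it is optimal up to a factor of two for every $N$. For odd $N$ it attains the least possible $\Gamma$, because $\Gamma$ is always even.

For $N=2^\ell$, some single group must have order divisible by $2^{\lceil\ell/2\rceil}$. Our construction exceeds this bound by one qubit per edge.

The same argument explains the cost of earlier constructions. Suppose that all regions are untwisted and that each $K$ embeds in one of its two adjacent groups. This covers all gapped boundaries, automorphism walls, SPT walls and the diagonal interfaces of Ref. [9]. Then $o_I=1$ and $|K|$ divides $\Gamma$, so

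$$N\mid\Gamma. \tag{5.6}$$

The order $8n$ in Ref. [11] is therefore the least possible in this class, and the twisted protocol goes below it.

## 6 Discussion

We have shown that the phase gate at level $\ell$ of the Clifford hierarchy can be obtained from a topological order of total quantum dimension $\Theta(2^{\ell/2})$. This scaling is optimal among protected protocols built from twisted quantum doubles. The protocol acts in place on one planar patch and needs no input resource state. The angle is selected by the flux of one defect, so a single bulk code provides all $q^2$ phases.

The comparison in Table 1 concerns the group order. We have not optimized the layout or the constant $c$, and we make no claim about total qubit counts at equal fault distance. Our gate takes $O(L)$ rounds, as fault-tolerant lattice surgery does, whereas the gate of Ref. [11] has constant depth once its code is prepared. The lower bound applies to exact gates and does not restrict approximate synthesis.

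We have proved a linear fault distance, but we have not constructed a decoder or proved a threshold. Circuit-level thresholds are known for computation with $D(S_3)$ anyons [31] and for memories in any non-chiral topological order [32]. Adapting those decoders to moving interfaces and half fluxes is a natural next step. It also remains to close the factor of two in Table 1, and to determine whether a twist gives a similar saving for the qudit gates of Ref. [13].

## Appendix A: The 3-Cocycle

The proofs in Secs. 2–4 do not rely on naming the topological order. Here we identify it.

Write $g_i=r^{a_i}s^{b_i}$ with $0\le a_i<q$, and let $a_{23}$ be the corresponding exponent of $g_2g_3$. Define

$$\omega(g_1,g_2,g_3)=\zeta^{-a_1(-1)^{b_1}\left[a_2+(-1)^{b_2}a_3-a_{23}\right]}. \tag{A.1}$$

This is $\zeta^{-a\cup da}$, with $d$ and $\cup$ twisted by $b$. It is a cocycle because $d(a\cup da)=da\cup da$ is a multiple of $q^2$. It is trivial on $\langle s\rangle$ and restricts to a generator of $H^3(\mathbb Z_q,U(1))$ on $\langle r\rangle$.

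Triangulate each plaquette by its southwest–northeast diagonal. Equation (2.2) is then the integral of $u\cup w$.

Under a change of integer lift $a\to a+qt$, the weight $\zeta^{-\int a\cup da}$ of a spacetime ending on the patch is multiplied by $\zeta^{q\langle a,t\rangle}$. This cancels the phase in Eq. (2.5), so we may use any lift.

A time step with rotations $\lambda$ on the timelike edges takes $a$ to $a+d\lambda$. We choose lifts with $da=0$ on all timelike faces. The weight of the step is then $\zeta^{-\sum_v\lambda_v(da)_{p_+}}$, which equals $\zeta^{\langle d\lambda,a\rangle}$ by Eq. (2.3). The step therefore acts as $W(d\lambda)$. A reflection has $a=0$ on the timelike edges, and so has weight 1. Thus $A^r_v$ and $A^s_v$ generate the gauge transformations of the twisted quantum double $D^\omega(D_q)$ [16, 17].
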